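\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}_h}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Dt}{\Delta t}
\newcommand{\Dx}{\Delta x}
\numberwithin{equation}{section}

\title[Error estimates for non-local Bellman equations]
{A short proof of the error estimate for monotone approximations of
non-local Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided error estimate of Biswas, Jakobsen
and Karlsen for monotone approximations of degenerate parabolic
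integro-PDEs of Bellman type. It uses no switching system, no equation with
shaken coefficients, and no continuous dependence estimate. Both bounds
come from one construction of test functions, based on an explicit obstacle
recursion for a single linear operator with constant coefficients. A small
modification improves the exponent in the lower bound from $1/3$ to $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns the error of monotone approximations of the initial
value problem
\begin{align}
\partial_tu+\sup_{\alpha\in\mathcal A}
\big\{-L^\alpha[u]-J^\alpha[u]+c^\alpha u-f^\alpha\big\}&=0
&&\text{in }Q_T:=(0,T]\times\R^N,\label{eq}\\
u(0,\cdot)&=g&&\text{in }\R^N.\label{ic}
\end{align}
The coefficients depend on $(t,x)$, and
\begin{align*}
L^\alpha[\phi]&=\mathrm{tr}[a^\alpha D^2\phi]+b^\alpha\cdot D\phi,\\
J^\alpha[\phi]&=\int_{\R^M\setminus\{0\}}
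\big(\phi(t,x+\eta^\alpha(t,x,z))-\phi
-\mathbf 1_{|z|\le1}\,\eta^\alpha(t,x,z)\cdot D\phi\big)\,\nu(dz).
\end{align*}
Both operators may degenerate, and the L\'evy measure $\nu$ may be singular.
The viscosity solution $u$ is then no better than Lipschitz continuous in
$x$ and $\frac12$-H\"older continuous in $t$.

Monotone, stable and consistent schemes converge by the argument of Barles
and Souganidis \cite{BS}. Rates for degenerate second order Bellman
equations go back to Krylov. His method of shaking the coefficients
\cite{K00} produces smooth subsolutions, and these bound the error $u-u_h$
from above; see \cite{JKL} for the non-local case. The bound from below is
harder. For special schemes it follows from regularity estimates for $u_h$,
see e.g.\ \cite{K05,CJ}. For general schemes there are two methods. One
approximates the control problem by piecewise constant policies
\cite{K99,K00,JPR}. The other, due to Barles and Jakobsen \cite{BJ05,BJ07},
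approximates the equation by a switching system and gives the best general
rate that we know of. It remains the method in use, see e.g.\ \cite{PRR,XY}.

Biswas, Jakobsen and Karlsen \cite[Theorem 4.2]{BJK} extended the second
method to \eqref{eq}. If $E_1,E_2$ are the truncation errors for functions
that are smooth at scale $\eps$, their estimate reads, apart from the
initial error,
\[
-C(\eps^{1/3}+E_2)\le u-u_h\le C(\eps+E_1).
\]
The proof reduces to a finite control set, and then compares a switching
system with two shaken versions of it. It relies on a separate paper
\cite{BJK2} for the existence, comparison, regularity and continuous
dependence theory of such systems.

We prove the same estimate without solving any auxiliary equation. About
$u$ we use only its regularity and the definition of a viscosity solution.
The idea is as follows. Let $V$ be a sup-convolution of $u_h$, and let
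$V_\delta$ be its mollification at the coarse scale $\delta=\eps^{1/3}$. At a
maximum point of $V_\delta-u$, the equation selects one linear operator $A$
with frozen coefficients and gives a lower bound for $AV_\delta$. Let $q$ be
smaller than this bound by a large multiple of $\delta$, and let $\psi$ be the
largest function below $V$ with $A\psi\le q$ near that point. If $\psi$ stayed
within $O(\eps)$ of $V$, then $AV_\delta$ and $A\psi_\delta$ would differ by only
$O(\eps/\delta^2)=O(\delta)$, which is impossible. So $\psi$ separates from
$V$, and then $A\psi=q$ on a whole $\eps$-neighbourhood. Raised until it
touches, and mollified at scale $\eps$, the function $\psi$ yields a test
function that can be inserted in the scheme. We replace $A$ by a difference
quotient, so that $\psi$ is given by an explicit recursion. Applied to $u$
in place of $u_h$, the same construction gives the upper bound.

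Several ingredients are borrowed. Mollifying subsolutions of a convex
equation is Krylov's idea. Two observations come from \cite{BJ05,BJ07}:
functions at distance $k$ have mollifications whose second derivatives
differ by $O(k/\delta^2)$ (the argument is credited there to P.-L.~Lions),
and an obstacle that is inactive by a margin stays inactive on the support
of a mollifier. Sup-convolutions of numerical solutions, tested against a
restricted class of functions, were used for uniformly elliptic and
parabolic equations by Caffarelli and Souganidis \cite{CS} and Turanova
\cite{Tu}. Our recursion is a truncated form of the dynamic programming
recursion for optimal stopping, and the use of semiconvexity in the last
section is in the spirit of Lasry and Lions \cite{LL}.

Section \ref{sec:wp} lists the assumptions on the equation, and Section
\ref{sec:err} states the error estimates. The test functions are
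constructed in Section \ref{sec:key}, and Section \ref{sec:pf} completes the
proof. Section \ref{sec:half}, which is not needed for that proof, replaces
$\eps^{1/3}$ by $\eps^{1/2}$. This improvement appears to be new.

We end with some notation. For $X=(t,x)\in\R^{N+1}$ let
$\|X\|=|t|^{1/2}+|x|$, and put
\[
|w|_0=\sup|w|,\qquad
[w]_1=\sup_{X\ne Y}\frac{|w(X)-w(Y)|}{\|X-Y\|},\qquad
|w|_1=|w|_0+[w]_1 .
\]
The space $C_b^\infty$ consists of the functions on $\R^{N+1}$ whose
derivatives of all orders $\ge0$ are bounded. Fix a smooth, even function
$\rho\ge0$ with unit mass and support in $\{\|X\|<1\}$. Set
$\rho_\eps(t,x)=\eps^{-N-2}\rho(t/\eps^2,x/\eps)$ and $w_\eps=w*\rho_\eps$.
For $\beta=(\beta_0,\beta')\ne0$ there are constants $M_\beta$ such that
\begin{equation}\label{moll}
|w_\eps-w|_0\le\eps[w]_1,\qquad
|\partial_t^{\beta_0}D^{\beta'}w_\eps|_0
\le M_\beta\,\eps^{-2\beta_0-|\beta'|}\min\{|w|_0,\eps[w]_1\}.
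\end{equation}
The letter $C$ denotes constants that depend only on $T$, the dimensions,
and the numbers $K,\Lambda,\mu$ in the assumptions below.

\section{Well-posedness and regularity for the Bellman equation}
\label{sec:wp}

The assumptions are those of \cite{BJK}. There are constants $K\ge0$ and
$\Lambda'>\Lambda\ge0$ such that, for all $\alpha,t,x,z$:
\begin{itemize}
\item[(A.1)] $\mathcal A$ is a separable metric space,
$a^\alpha=\frac12\sigma^\alpha(\sigma^\alpha)^T$, and
$\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha,\eta^\alpha$ depend continuously on
$\alpha$.
\item[(A.2)]
$|g|_1+|\sigma^\alpha|_1+|b^\alpha|_1+|c^\alpha|_1+|f^\alpha|_1\le K$.
\item[(A.3)] $|\eta^\alpha(\cdot,\cdot,z)|_1\le Ke^{\Lambda|z|}(|z|\wedge1)$
and $|e^{-\Lambda|\cdot|}\eta^\alpha(t,x,\cdot)|_1\le K$.
\item[(A.4)] $\nu$ is a positive Radon measure with
$\int_{|z|\le1}|z|^2\nu(dz)+\int_{|z|>1}e^{\Lambda'|z|}\nu(dz)\le K$.
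\end{itemize}
We use the last two through their consequence
\begin{equation}\label{mom}
\int_{|z|\le1}|\eta^\alpha(\cdot,\cdot,z)|_1^2\,\nu(dz)
+\int_{|z|>1}|\eta^\alpha(\cdot,\cdot,z)|_1\,\nu(dz)\le C .
\end{equation}
The following standard result provides the function that is to be
approximated; see \cite{JK}.

\begin{prop}\label{prop:wp}
Under {\rm(A.1)--(A.4)}, problem \eqref{eq}--\eqref{ic} has a unique bounded
viscosity solution $u$, and $|u|_1\le C$.
\end{prop}

For $Z\in\bar Q_T$, let $A^\alpha_Z$ be the operator
$\partial_t-L^\alpha-J^\alpha$ with $a^\alpha$, $b^\alpha$ and
$\eta^\alpha(\cdot,z)$ frozen at $Z$. It acts on functions on $\R^{N+1}$,
commutes with translations, vanishes on constants, and by \eqref{mom}
satisfies
\begin{equation}\label{Abd}
|A^\alpha_Z\phi|_0\le|\partial_t\phi|_0+C(|D\phi|_0+|D^2\phi|_0).
\end{equation}
Equation \eqref{eq} reads $\F[u]=0$, where
\[
\F[\phi](Z)=\sup_{\alpha\in\mathcal A}
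\big\{A^\alpha_Z\phi(Z)+c^\alpha(Z)\phi(Z)-f^\alpha(Z)\big\}.
\]
By the definition of a viscosity solution, if $\phi\in C_b^\infty$ and
$\phi(Z)=u(Z)$ at some $Z\in Q_T$, then
\begin{equation}\label{visc}
\phi\ge u\text{ on }\bar Q_T\ \Rightarrow\ \F[\phi](Z)\le0,\qquad
\phi\le u\text{ on }\bar Q_T\ \Rightarrow\ \F[\phi](Z)\ge0 .
\end{equation}

\section{Error estimates for monotone approximations}\label{sec:err}

Let $\G\subset\bar Q_T$ be any set, $\G^0=\G\cap\{t=0\}$ and
$\G^+=\G\cap\{t>0\}$. As in \cite{BJ07,BJK}, a scheme has the form
\begin{equation}\label{scheme}
S(h,X,u_h(X),[u_h]_X)=0\quad\text{in }\G^+,\qquad u_h=g_h\quad\text{in }\G^0,
\end{equation}
where $[u_h]_X$ stands for the values of $u_h$ at points other than $X$.
We abbreviate $S[\phi](X)=S(h,X,\phi(X),[\phi]_X)$.

Let $\TT_\eps(\tilde K)$ be the set of $\phi\in C_b^\infty$ that are smooth at
scale $\eps$, in the sense that
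\begin{equation}\label{class}
|\phi|_0\le C_0\tilde K,\qquad
|\partial_t^{\beta_0}D^{\beta'}\phi|_0
\le C_\beta\tilde K\eps^{1-2\beta_0-|\beta'|}\quad\text{for all }\beta\ne0 .
\end{equation}
The $C_\beta$ are fixed numbers that account for the mollifier. We take
$C_0=12$ and $C_\beta=3M_\beta$. The assumptions on the scheme are:
\begin{itemize}
\item[(S1)] (Monotonicity) There are $\lambda,\mu\ge0$ and $h_0>0$ with the
following property. If $|h|\le h_0$, $v\le w$ in $C_b(\G)$, and
$\theta(t)=e^{\mu t}(a+bt)+c$ with $a,b,c\ge0$, then for $X=(t,x)\in\G^+$ and
$r\in\R$,
\[
S(h,X,r+\theta(t),[v+\theta]_X)\ge S(h,X,r,[w]_X)+b/2-\lambda c .
\]
\item[(S2)] (Regularity) For $\phi\in C_b(\G)$, the function $S[\phi]$ is
bounded and continuous, and $r\mapsto S(h,X,r,[\phi]_X)$ is uniformly
continuous on bounded sets, uniformly in $X\in\G^+$.
\item[(S3)] (Consistency) For all $\eps>0$ and $\phi\in\TT_\eps(\tilde K)$ we
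have, in $\G^+$,
\[
\text{(i)}\ \ S[\phi]\le\F[\phi]+E_1(\tilde K,h,\eps),\qquad
\text{(ii)}\ \ S[\phi]\ge\F[\phi]-E_2(\tilde K,h,\eps),
\]
where $E_1$ and $E_2$ are non-negative functions.
\end{itemize}

\begin{rem}
In \cite{BJ07,BJK} the derivative bounds are printed without the factors
$C_\beta$. Such factors are implicit there, because (S3) is applied to
mollifications of Lipschitz functions; see \cite[Remark 4.1 and Section
7]{BJK}. (In that proof the first argument of $E_2$ is, moreover, a bound for
the solution of the switching system rather than $|u|_1$.) A truncation
error involves finitely many derivatives, and then the $C_\beta$ amount to
multiplying $\tilde K$ by a fixed number.
\end{rem}

From now on $|h|\le h_0$, and $u_h\in C_b(\G)$ is a solution of
\eqref{scheme}. The next lemma is our only use of (S1) and (S2).

\begin{lem}\label{lem:touch}
Assume {\rm(S1)} and {\rm(S2)}. Let $\phi\in C_b(\G)$, $Y_n\in\G^+$, and
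$\theta(t)=e^{\mu t}(a+bt)$ with $a,b\ge0$.
\begin{itemize}
\item[(i)] If $u_h+\theta-\phi\ge0$ on $\G$ and it tends to $0$ along $Y_n$,
then $\liminf S[\phi](Y_n)\ge b/2$.
\item[(ii)] If $u_h-\theta-\phi\le0$ on $\G$ and it tends to $0$ along $Y_n$,
then $\limsup S[\phi](Y_n)\le-b/2$.
\end{itemize}
\end{lem}

\begin{proof}
Apply (S1) to $\phi-\theta\le u_h$ and to $u_h-\theta\le\phi$, respectively:
\begin{align*}
S[\phi](Y_n)&\ge S\big(h,Y_n,(\phi-\theta)(Y_n),[u_h]_{Y_n}\big)+b/2,\\
S[\phi](Y_n)&\le S\big(h,Y_n,(\phi+\theta)(Y_n),[u_h]_{Y_n}\big)-b/2 .
\end{align*}
In each case the first term on the right tends to $0$ by (S2) and
\eqref{scheme}.
\end{proof}

It follows that for $\phi\in\TT_\eps(\tilde K)$, under (S3)(i) and (S3)(ii)
respectively,
\begin{equation}\label{comp}
\begin{aligned}
\phi-u_h&\le e^{\mu t}\big\{|(\phi(0,\cdot)-g_h)^+|_0
+2t\,(E_1+|\F[\phi]^+|_0)\big\},\\
u_h-\phi&\le e^{\mu t}\big\{|(\phi(0,\cdot)-g_h)^-|_0
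+2t\,(E_2+|\F[\phi]^-|_0)\big\}.
\end{aligned}
\end{equation}
Indeed, take $b>2(E_1+|\F[\phi]^+|_0)$ and the least $a\ge0$ for which
$\phi\le u_h+\theta$. If $a>|(\phi(0,\cdot)-g_h)^+|_0$, then $u_h+\theta-\phi$
tends to $0$ along a sequence in $\G^+$, and part (i) contradicts (S3)(i).
The second inequality is symmetric.

The main result is Theorem 4.2 of \cite{BJK}.

\begin{thm}[Error estimate]\label{thm:main}
Assume {\rm(A.1)--(A.4)}, {\rm(S1)} and {\rm(S2)}, and let $u$ be the solution
of \eqref{eq}--\eqref{ic}.
\begin{itemize}
\item[(a)] {\bf(Upper bound)} If {\rm(S3)(i)} holds, then in $\G$
\[
u-u_h\le e^{\mu t}|(g-g_h)^+|_0
+C\inf_{\eps>0}\big(\eps+E_1(|u|_1,h,\eps)\big).
\]
\item[(b)] {\bf(Lower bound)} If {\rm(S3)(ii)} holds, then in $\G$
\[
u-u_h\ge-e^{\mu t}|(g-g_h)^-|_0
-C\inf_{\eps>0}\big(\eps^{1/3}+E_2(|u|_1,h,\eps)\big).
\]
\end{itemize}
\end{thm}

The proof is given in Sections \ref{sec:key} and \ref{sec:pf}. In Section
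\ref{sec:half} we add the following.

\begin{thm}\label{thm:half}
Theorem \ref{thm:main}{\rm(b)} holds with $\eps^{1/2}$ in place of
$\eps^{1/3}$.
\end{thm}

\begin{rem}
Suppose that $E_2\le C(\Dt\,\eps^{-3}+\Dx\,\eps^{-1}+\Dx^2\eps^{-3})$. This is
the form obtained in \cite[Theorem 4.3]{BJK} for difference-quadrature
schemes when $J^\alpha$ has order less than one. With
$\eps=\max\{\Dt^{2/7},\Dx^{4/7}\}$, Theorem \ref{thm:half} improves the rate in
the lower bound from $\Dt^{1/10}+\Dx^{1/5}$ to $\Dt^{1/7}+\Dx^{2/7}$. For
orders in $[1,2)$ there is an additional term $\Dx\,\eps^{-3}$, and the rate
improves from $\Dt^{1/10}+\Dx^{1/10}$ to $\Dt^{1/7}+\Dx^{1/7}$.
\end{rem}

\section{Test functions from an obstacle recursion}\label{sec:key}

Put $\ell=3|u|_1$ and $\TT_\eps=\TT_\eps(|u|_1)$, and suppose that $\ell>0$. By
\eqref{moll}, $v_\eps\in\TT_\eps$ whenever $[v]_1\le\ell$ and
$|v_\eps|_0\le4\ell$. Fix $0<\delta\le\frac14$ and let
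\[
p(t,x)=\ell\sqrt{\delta^2+|t|}+\ell\sqrt{\delta^2+|x|^2}.
\]
Then $p(X)\ge\ell\|X\|$, $p(0)=2\ell\delta$, $[p]_1\le\ell$ and
$D^2p\le(\ell/\delta)I$. For an arbitrary function
$U:\R^{N+1}\to[-\ell,\ell]$, define the sup-convolution
\begin{equation}\label{Vdef}
V(X)=\sup_Y\{U(Y)-p(X-Y)\}.
\end{equation}
It satisfies
\begin{equation}\label{Vprop}
[V]_1\le\ell,\qquad
U(X)-4\ell\delta\le V(X)\le\sup_Y\{U(Y)-\ell\|X-Y\|\}.
\end{equation}
(The factor $4$ could be $2$; the slack is for Section \ref{sec:half}.)

Throughout this section $\alpha$ is fixed and omitted from the notation. We
first approximate $A_Z$ by one Euler step of length $\tau>0$.

\begin{lem}\label{lem:step}
There are random vectors $\xi_Z\in\{-\tau\}\times\R^N$, $Z\in\bar Q_T$, on a
common probability space, such that the operators
$P_Z\phi(X)=\E\,\phi(X+\xi_Z)$ satisfy
\begin{equation}\label{cons}
|\phi-P_Z\phi-\tau A_Z\phi|_0\le C\tau^2\|\phi\|_{C^4}
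\qquad\text{for }\phi\in C_b^\infty,
\end{equation}
and such that for all $X\in\R^{N+1}$ and $Z,Z'\in\bar Q_T$,
\begin{equation}\label{coup}
\E\,p(X+\xi_Z-\xi_{Z'})\le p(X)+C\tau\big(\delta+\|Z-Z'\|^2/\delta\big).
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be a Brownian motion, $\Pi_r(dz)$ an independent Poisson random
measure with intensity $r\,\nu(dz)$, and $\tilde\Pi_r=\Pi_r-r\nu$. The L\'evy
process
\[
r\mapsto\Big(-r,\ b(Z)r+\sigma(Z)W_r+\int_{|z|\le1}\eta(Z,z)\,\tilde\Pi_r(dz)
+\int_{|z|>1}\eta(Z,z)\,\Pi_r(dz)\Big)
\]
has generator $-A_Z$ (see e.g.\ \cite{Ap}). Let $\xi_Z$ be its value at
$r=\tau$. Dynkin's formula, applied twice, bounds the left side of
\eqref{cons} by $\frac12\tau^2|A_ZA_Z\phi|_0$, and \eqref{Abd} gives
\eqref{cons}.

Next, $\xi_Z-\xi_{Z'}=(0,\zeta_1+\zeta_2)$, where $\zeta_1$ collects the $W$ and
$\tilde\Pi$ terms. With $d=\|Z-Z'\|$, assumption (A.2) and \eqref{mom} give
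$\E\zeta_1=0$, $\E|\zeta_1|^2\le C\tau d^2$ and $\E|\zeta_2|\le C\tau d$. By
Taylor's formula, the left side of \eqref{coup} is at most
$p(X)+\ell\,\E|\zeta_2|+(\ell/\delta)\E|\zeta_1|^2$. Since
$d\le\delta+d^2/\delta$, this proves \eqref{coup}.
\end{proof}

The key result replaces the average $V_\delta$, which need not touch $U$, by
a test function that does. It involves neither the equation nor the scheme.

\begin{prop}\label{prop:key}
Let $\eps=\delta^3$, $X_0\in\R^{N+1}$ and $Z\in\bar Q_T$. There is
$\phi\in\TT_\eps$ with $\inf(\phi-U)=0$ such that every point $Y$ with
$\phi(Y)-U(Y)\le\ell\delta^3$ satisfies
\begin{gather}
V(X_0)+\ell\|X_0-Y\|\le U(Y)+3\ell\delta,\label{loc}\\
A_{Z'}\phi(Y)\ge A_ZV_\delta(X_0)-C\big(\delta+\|Z-Z'\|^2/\delta\big)
\qquad\text{for all }Z'\in\bar Q_T.\label{ineq}
\end{gather}
\end{prop}

\begin{proof}
Put $k=7\ell\delta^3$, $B=\{X:\|X-X_0\|<\delta\}$ and
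$q=A_ZV_\delta(X_0)-C_*\delta$, where $C_*$ is chosen in Step 1. For small
$\tau>0$ define
\begin{equation}\label{rec}
\psi=\max\big\{V-k,\ \min\{V,\ P_Z\psi+\tau q\}\big\}\ \text{ in }B,\qquad
\psi=V\ \text{ outside }B .
\end{equation}
Since $P_Z\psi(t,\cdot)$ involves only $\psi(t-\tau,\cdot)$ and $B$ is bounded,
this defines a Borel function $\psi$ by induction over time strips of length
$\tau$. Clearly $V-k\le\psi\le V$, and
\begin{equation}\label{free}
\psi(X)<V(X)\quad\Longrightarrow\quad
X\in B\ \text{ and }\ \psi(X)\ge P_Z\psi(X)+\tau q .
\end{equation}
Both $\psi$ and the function $w$ defined below are bounded independently of
$\tau$. For their mollifications, the right side of \eqref{cons} is
therefore $O(\tau^2)$ when $\delta$ is fixed.

\smallskip
\emph{Step 1. We have $\psi=V-k$ at some point.}
Otherwise $\psi\le P_Z\psi+\tau q$ in $B$. Since $P_Z$ commutes with
convolution, mollification gives
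$\psi_\delta(X_0)\le P_Z\psi_\delta(X_0)+\tau q$. Hence
$A_Z\psi_\delta(X_0)\le q+O(\tau)$ by \eqref{cons}. On the other hand,
\eqref{moll} and \eqref{Abd} give
\[
|A_Z(V-\psi)_\delta|_0\le Ck\delta^{-2}\le C\delta .
\]
Thus $C_*\delta\le C\delta+O(\tau)$, which is false if $C_*=C+1$ and $\tau$ is
small.

\smallskip
\emph{Step 2. The test function.} Let
\begin{equation}\label{wdef}
w(Y)=\inf_X\{\psi(X)+k+p(X-Y)\}.
\end{equation}
Then $[w]_1\le\ell$ and $w\le V+k+p(0)\le2\ell$. Since $\psi+k\ge V$, we have
$w\ge U$. Taking for $X$ the point from Step 1 and using \eqref{Vdef}, we
see that $\inf(w-U)=0$. Define
\[
\phi=w_\eps-\inf(w_\eps-U).
\]
Then $\inf(\phi-U)=0$, $|\phi-w|\le2\ell\eps$ and $\phi\in\TT_\eps$.

Let $\phi(Y)-U(Y)\le\ell\eps$, so that $w(Y)\le U(Y)+3\ell\eps$. Given $Y'$ with
$\|Y'-Y\|\le\eps$, choose $X$ with
\begin{equation}\label{near}
\psi(X)+k+p(X-Y')\le w(Y')+\tau^2 .
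\end{equation}
We may assume $\tau^2\le\ell\eps$. Replacing $Y'$ by $Y$ on both sides, we get
\begin{equation}\label{gap}
\psi(X)+k+p(X-Y)\le w(Y)+3\ell\eps\le U(Y)+6\ell\eps .
\end{equation}
As $k=7\ell\eps$, it follows that $\psi(X)<U(Y)-p(X-Y)\le V(X)$, so
\eqref{free} applies to $X$. Inequality \eqref{gap} also gives
$V(X)+\ell\|X-Y\|\le U(Y)+\ell\delta$. Since $X\in B$ and $[V]_1\le\ell$, this
implies \eqref{loc}.

\smallskip
\emph{Step 3. The differential inequality.}
Let $Y'$ and $X$ be as above. To bound $w(Y'+\xi_{Z'})$, use the point
$X+\xi_Z$ in \eqref{wdef}. By \eqref{free}, \eqref{coup} and \eqref{near},
\begin{align*}
P_{Z'}w(Y')&\le P_Z\psi(X)+k+\E\,p(X-Y'+\xi_Z-\xi_{Z'})\\
&\le w(Y')+\tau^2-\tau q+C\tau\big(\delta+\|Z-Z'\|^2/\delta\big).
\end{align*}
The last line does not involve $X$. Integrate against
$\rho_\eps(Y-Y')\,dY'$, divide by $\tau$, and use \eqref{cons}:
\[
A_{Z'}w_\eps(Y)\ge q-C\big(\delta+\|Z-Z'\|^2/\delta\big)-O(\tau),
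\]
uniformly in $Y$ and $Z'$. For small $\tau$ this is \eqref{ineq}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:pf}

Fix $\eps>0$, write $E_i=E_i(|u|_1,h,\eps)$, and let
$\delta_0=\min\{1/50,\sqrt T/30\}$. If $\eps\ge\delta_0^3$ or $u\equiv0$, both
bounds follow from \eqref{comp} with $\phi=0$. We may therefore assume that
$\eps<\delta_0^3$ and $\ell>0$. Extend $u$ to $\R^{N+1}$ as a constant in time
for $t\le0$ and for $t\ge T$. The extension still satisfies
$|u|_1=\ell/3$.

In both parts of the proof we take $\delta\le\delta_0$ and a function $U$ with
\[
-\ell\le U\le u\quad\text{in }\R^{N+1},\qquad U=-\ell\quad\text{outside }\bar Q_T .
\]
To keep touching points away from $t=0$, we make a small change of time:
\[
\Phi(t,x)=V_\delta(\gamma(t),x),\qquad\gamma(t)=t\pm(30\delta)^2(1-t/T).
\]
For $Z=(t,x)\in\bar Q_T$ we write $X_0=(\gamma(t),x)$. Then
$\|X_0-Z\|\le30\delta$, and by \eqref{Vprop},
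\begin{equation}\label{basic}
V\le u,\qquad|\Phi(Z)-V(X_0)|\le\ell\delta,\qquad|u(Z)-u(X_0)|\le10\ell\delta .
\end{equation}
In particular $\Phi\le u+11\ell\delta$ on $\bar Q_T$.

\begin{lem}\label{lem:F}
Let $Z\in\bar Q_T$ and $\Phi(Z)\ge u(Z)-17\ell\delta$. There is
$\phi\in\TT_{\delta^3}$ with $\inf(\phi-U)=0$ such that every $Y$ with
$\phi(Y)-U(Y)\le\ell\delta^3$ satisfies $U(Y)>-\ell$ and
\begin{gather}
(u-U)(Y)+\tfrac23\ell\|X_0-Y\|\le(u-V)(X_0)+3\ell\delta\le31\ell\delta,
\label{loc2}\\
\F[\phi](Y)\ge\F[\Phi](Z)-C\delta .\label{ineq2}
\end{gather}
\end{lem}

\begin{proof}
Choose $\alpha$ that attains the supremum in $\F[\Phi](Z)$ up to $\delta$, and
take $\phi$ from Proposition \ref{prop:key}. The first inequality in
\eqref{loc2} follows from \eqref{loc} and $[u]_1\le\ell/3$, and the second
from \eqref{basic}. Hence $U(Y)\ge-\ell/3-31\ell\delta>-\ell$, and so
$Y\in\bar Q_T$.

By \eqref{loc2}, $\|Y-Z\|\le C\delta$, and both $\phi(Y)$ and $\Phi(Z)$ are
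within $C\delta$ of $u(Z)$. So the terms $c^\alpha\phi-f^\alpha$ at $Y$ and
$c^\alpha\Phi-f^\alpha$ at $Z$ differ by at most $C\delta$. Also
\[
|A^\alpha_Z\Phi(Z)-A^\alpha_ZV_\delta(X_0)|
\le|\gamma'-1|\,|\partial_tV_\delta|_0\le C\delta .
\]
Now \eqref{ineq} with $Z'=Y$ gives \eqref{ineq2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)}]
Take $\delta=\eps$, $U=u$ on $\bar Q_T$, and the plus sign in $\gamma$. Then
$\gamma$ maps $[0,T]$ onto $[(30\delta)^2,T]$ and $0\le\gamma'\le1$, so
$\Phi\in\TT_\eps$. For every $Z\in\bar Q_T$ we have
$(u-V)(X_0)\le4\ell\delta$ by \eqref{Vprop}. Hence $|\Phi-u|\le15\ell\delta$ on
$\bar Q_T$, and Lemma \ref{lem:F} applies at every $Z$.

The points $Y$ in that lemma belong to $\bar Q_T$, and
$\|X_0-Y\|\le11\delta$ by \eqref{loc2}. They therefore lie in a compact subset
of $Q_T$, and $\phi$ touches $u$ from above at one of them. By \eqref{visc}
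and \eqref{ineq2}, $\F[\Phi](Z)\le C\eps$. The upper bound now follows from
the first inequality in \eqref{comp}, applied to $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(b)}]
Take $\delta=\eps^{1/3}$ and $\theta(t)=e^{\mu t}(a+bt)$. Here
$b=2E_2+C^*\delta$ with $C^*$ to be chosen, and $a\ge0$ is the least number
for which $u_h-\theta\le u$ on $\G$. It suffices to prove that
$a\le|(g-g_h)^-|_0+32\ell\delta$. Suppose not. Then
\begin{equation}\label{contra}
\sup_{\G}(u_h-\theta-u)=0,\qquad u_h-\theta<u-32\ell\delta\quad\text{on }\G^0 .
\end{equation}
Let $U=\max\{u_h-\theta,-\ell\}$ on $\G$ and $U=-\ell$ elsewhere, and take the
minus sign in $\gamma$.

\smallskip
\emph{Step 1. Using the equation.}
By \eqref{contra}, $U>u-\ell\delta$ at some point of $\G$. As
$\gamma([0,T])\supset[0,T]$, this point is the $X_0$ of some $Z\in\bar Q_T$.
Then \eqref{Vprop} and \eqref{basic} give
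\[
m:=\sup_{\bar Q_T}(\Phi-u)>-16\ell\delta .
\]
If instead $Z=(0,x)$, then $u(X_0)=g(x)$ and $X_0$ has distance at least
$30\delta$ from $\bar Q_T$. Since $U\le u$ on $\bar Q_T$ and $U=-\ell$ outside,
\eqref{Vprop} gives
\[
V(X_0)\le\max\{g(x)-20\ell\delta,\,-\ell\}=g(x)-20\ell\delta .
\]
Thus $\Phi-u\le-19\ell\delta$ at $t=0$.

Choose $(t_1,x_1)\in\bar Q_T$ at which $\Phi-u>m-\ell\delta$, and let
$\chi(x)=|x-x_1|^2/(1+|x-x_1|^2)$. The function $\Phi-u-\ell\delta\chi$ attains
its maximum over $\bar Q_T$ at some point $Z$. The maximum value lies in
$(-17\ell\delta,11\ell\delta]$, so $\Phi(Z)>u(Z)-17\ell\delta$ and $Z\in Q_T$.
Subtracting this value from $\Phi-\ell\delta\chi$ gives a function that touches
$u$ from below at $Z$. By \eqref{visc} and \eqref{Abd},
$\F[\Phi](Z)\ge-C\delta$.

\smallskip
\emph{Step 2. Using the scheme.}
Take $\phi\in\TT_\eps$ from Lemma \ref{lem:F} for this $Z$, and points $Y_n$
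with $\ell\delta^3\ge(\phi-U)(Y_n)\to0$. Since $U(Y_n)>-\ell$, we have
$Y_n\in\G$ and $U=u_h-\theta$ at $Y_n$. By \eqref{loc2} and \eqref{contra},
$Y_n\in\G^+$. Lemma \ref{lem:touch}(ii), (S3)(ii) and \eqref{ineq2} now give
\[
-E_2-\tfrac12C^*\delta\ge\limsup S[\phi](Y_n)
\ge\limsup\F[\phi](Y_n)-E_2\ge-C\delta-E_2 .
\]
The constant $C$ does not depend on $U$, and hence not on $C^*$. The choice
$C^*=2C+1$ gives a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:half}}\label{sec:half}

Section \ref{sec:pf} uses nothing about $V$ except \eqref{Vprop} and
Proposition \ref{prop:key}. It is therefore enough to prove that proposition
with $\eps=\delta^2$, for some other function $V$ satisfying \eqref{Vprop}.
Lemma \ref{lem:F} then holds with $\phi\in\TT_{\delta^2}$, and the proof of part
(b) applies unchanged with $\delta=\eps^{1/2}$. We take the sup-convolution
twice:
\[
\hat U(Y)=\sup_{Y'}\{U(Y')-p(Y-Y')\},\qquad V(X)=\sup_Y\{\hat U(Y)-p(X-Y)\}.
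\]
Then \eqref{Vprop} holds. Put $\omega=\ell\delta^3=\ell\eps^2/\delta$, and define
$\psi$ and $w$ by \eqref{rec} and \eqref{wdef}, now with $k=14\omega$. Step 1 of
the proof of Proposition \ref{prop:key} is unchanged. As in Step 2, we get
$[w]_1\le\ell$, $-\frac32\ell\le w\le\ell$ and $\inf(w-\hat U)=0$.

\smallskip
\emph{Second differences.} The inequality
\begin{equation}\label{semi}
v(Y+e)+v(Y-e)\le2v(Y)+\ell\|e\|^2/\delta\qquad(Y,e\in\R^{N+1})
\end{equation}
holds for $v=p$, because $D^2p\le(\ell/\delta)I$ and $p$ is
$\ell/(2\delta)$-Lipschitz in $t$. It is preserved under translations, addition
of constants, and infima. So it also holds for $w$ and $-\hat U$. Since $\rho$
is even,
\[
w_\eps\le w+\omega/2,\qquad\hat U_\eps\ge\hat U-\omega/2,\qquad
m:=\inf(w_\eps-\hat U)\le\omega/2 .
\]

\emph{The test function.}
By the definition of $\hat U$, the number $m$ is the infimum of the continuous
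and coercive function $e\mapsto p(e)+\inf_Y\{w_\eps(Y+e)-U(Y)\}$. Let $e$ be a
minimizer, and put
\[
\phi=w_\eps(\cdot+e)+p(e)-m .
\]
Then $\inf(\phi-U)=0$ and $|\phi|_0\le|U|_0+\operatorname{osc}w\le4\ell$, so
$\phi\in\TT_\eps$. Let $\phi(Y)-U(Y)\le\omega$ and $\hat Y=Y+e$. We have
\begin{equation}\label{three}
U(Y)-p(e)\le\hat U(\hat Y)\le w_\eps(\hat Y)-m\le U(Y)-p(e)+\omega .
\end{equation}

\emph{The obstacle is inactive.}
Let $G=w-\hat U\ge0$. By \eqref{three},
$G_\eps(\hat Y)\le m+\omega+\omega/2\le2\omega$. Hence $G(Y'')\le2\omega$ for some
$Y''$ with $\|Y''-\hat Y\|\le\eps$. For every $Y'$ with
$\|Y'-\hat Y\|\le\eps$, inequality \eqref{semi} for $w$ and $-\hat U$ gives
\[
G(Y')\le G(Y')+G(2Y''-Y')\le2G(Y'')+2\ell(2\eps)^2/\delta\le12\omega .
\]
If $X$ satisfies \eqref{near} and $\tau^2\le\omega$, then
\begin{equation}\label{gap2}
\psi(X)+k+p(X-Y')\le\hat U(Y')+13\omega .
\end{equation}
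As $k=14\omega$, we get $\psi(X)<V(X)$, so \eqref{free} applies to $X$. Step 3
can now be carried out at $\hat Y$. It gives \eqref{ineq}, because
$A_{Z'}\phi(Y)=A_{Z'}w_\eps(\hat Y)$.

Finally, \eqref{gap2} with $Y'=\hat Y$, together with \eqref{three} and
$p(X-\hat Y)+p(e)\ge\ell\|X-Y\|$, gives
\[
V(X)+\ell\|X-Y\|\le U(Y)+14\omega\le U(Y)+\ell\delta .
\]
Since $X\in B$, this implies \eqref{loc} and completes the proof. \qed

\end{document}
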